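\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Co}{\mathrm{Co}_0}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}

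\begin{document}

\title{Obstruction and classification of finite group actions\\ on derived categories of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group $G$ of symplectic autoequivalences of a K3 surface, fixing a stability condition, acts on the derived category exactly when a class in $H^3(G,\bC^\times)$ vanishes. For cyclic groups we prove that the order of this class is given by the level matching formula predicted in string theory: 32 of the 42 possible Frame shapes act, and 10 do not. For arbitrary groups we determine the order of the odd part of the class, and we show that the class is killed by the content of the invariant lattice. We also exhibit a quaternion group which does not act although all its cyclic subgroups do.
\end{abstract}

\section{Introduction}

An action of a finite group $G$ on the derived category $\Db(S)$ of a complex projective K3 surface consists of autoequivalences $\rho_g$ and of isomorphisms $\rho_g\rho_h\to\rho_{gh}$ subject to associativity. Forgetting the isomorphisms leaves a homomorphism to the group $\Aut\Db(S)$ of isomorphism classes of autoequivalences. Conversely, a finite subgroup $G\subset\Aut\Db(S)$ determines an obstruction
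\[
\omega_G\in H^3(G,\bC^\times),
\]
which vanishes if and only if $G$ comes from an action. Only then can one form the equivariant category $\Db(S)_G$.

The main supply of such groups is due to Huybrechts \cite{Huy}, following Gaberdiel, Hohenegger and Volpato \cite{GHV}. The groups of symplectic autoequivalences fixing a stability condition correspond to the subgroups of the Conway group $\Co$ which fix a sublattice of rank at least four of the Leech lattice. These autoequivalences are produced from lattice isometries by a Torelli theorem, which gives no control on $\omega_G$.

The obstruction has been approached from two sides. Beckmann and Oberdieck \cite{BO1,BO2} show that it vanishes for cyclic groups coming from automorphisms of a smooth moduli space of stable objects, and they give an involution for which it does not. In general they replace $G$ by a finite extension. In string theory, the corresponding class is the anomaly of a symmetry $g$ of a K3 sigma model. If $g$ has order $n$ and characteristic polynomial $\prod_a(x^a-1)^{k_a}$ on the Mukai lattice, modularity and string duality predict that the anomaly has order
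\begin{equation}\label{eq:lambda}
\lambda(g)=\text{the denominator of }\ \frac{n}{24}\sum_a\frac{k_a}{a}
\end{equation}
(see \cite{GV,PV,CHVZ}). Those arguments rely on the elliptic genus of a conformal field theory, and do not apply to $\Db(S)$.

Our main result is Theorem \ref{thm:cyclic}, which proves the prediction: \emph{the obstruction for $\langle g\rangle$ has order exactly $\lambda(g)$.} It rests on three general statements. The obstruction of an autoequivalence with non-zero trace vanishes (Theorem \ref{thm:trace}). The obstruction of any group is killed by the inner product of any two invariant Mukai vectors (Theorem \ref{thm:content}). In the opposite direction, a group with large invariant lattice can act only if its orbifold Euler number is $0$ or $24$ (Theorem \ref{thm:euler}), which is a categorical form of a consistency condition used in \cite{GV}. The same statements give the following results on non-cyclic groups:
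\begin{itemize}
\item there is a quaternion group which does not act, although all its cyclic subgroups do (Theorem \ref{thm:quaternion});
\item the odd part of $\omega_G$ has order $3$ if $G$ contains an element with characteristic polynomial $(x^3-1)^8$, and is zero otherwise (Theorem \ref{thm:odd});
\item a complete criterion holds when the Sylow $2$-subgroups are elementary abelian, or abelian of rank at most two (Corollary \ref{cor:sylow});
\item every finite symplectic group of a smooth Bridgeland moduli space of dimension at least four acts on $\Db(S)$, with no extension needed (Theorem \ref{thm:moduli}).
\end{itemize}
We do not determine the $2$-primary part of $\omega_G$ for every $G$; see Remark \ref{rem:open}.

\section{Preliminaries}

This section fixes notation and collects known results. Throughout, $S$ is a complex projective K3 surface.

\subsection{The categorical group of kernels}

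A \emph{kernel} is an object of $\Db(S\times S)$. We write convolution as juxtaposition, with unit $1=\cO_\Delta$. Invertible kernels and their isomorphisms form a categorical group, with $\pi_0=\Aut\Db(S)$ acting trivially on $\pi_1=\bC^\times$.

For a finite subgroup $G\subset\Aut\Db(S)$, choose kernels $K_g$ and isomorphisms $K_gK_h\to K_{gh}$. Their failure to be associative is a $3$-cocycle, whose class is $\omega_G$. An \emph{action} of $G$ is a monoidal functor from $G$ to this categorical group which induces the inclusion on $\pi_0$. By \cite[\S2.3]{BO2} this agrees with the definition in terms of functors. The classification of monoidal functors between categorical groups (see \cite{Sinh} and \cite[Theorem 7.1]{CMMV}) specializes as follows.

\begin{Proposition}[{\cite[Theorem 2.1]{BO2}}]\label{prop:obstruction}
The group $G$ acts if and only if $\omega_G=0$. In this case the isomorphism classes of actions form a torsor under $H^2(G,\bC^\times)$.
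\end{Proposition}

The class $\omega_G$ restricts to $\omega_H$ on a subgroup $H$. The Bockstein $\beta$ of the exponential sequence identifies $H^3(G,\bC^\times)$ with $H^4(G,\bZ)$.

Suppose that $G=\langle g\rangle$ has order $n$. Let $K$ be a kernel for $g$, and choose an isomorphism $\eta\colon K^n\to1$. There is a scalar $\epsilon$ such that
\begin{equation}\label{eq:epsilon}
K\eta=\epsilon\cdot\eta K\colon K^{n+1}\to K .
\end{equation}
One has $\epsilon^n=1$, and $\omega_G$ is represented, up to sign, by the cocycle $(a,b,c)\mapsto\epsilon^{a\lfloor (b+c)/n\rfloor}$. For $k\mid n$, a class of order $r$ in $H^3(G,\bC^\times)\cong\bZ/n$ vanishes on $\langle g^k\rangle$ if and only if $r\mid k$.

\subsection{Symplectic autoequivalences and the Conway group}

Let $\Lambda=H^*(S,\bZ)$ be the Mukai lattice, of signature $(4,20)$. Let $N\subset\Lambda$ be its algebraic part and $T=N^\perp$. The trace $\tr(g)$ of an autoequivalence is always taken on $\Lambda$.

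Let $\sigma$ lie in Bridgeland's component $\Stab^\dagger(S)$ \cite{Bri}. We denote by $\Aut_s(S,\sigma)$ the group of autoequivalences which fix $\sigma$ and act trivially on $H^{2,0}(S)$. The real and imaginary parts of the period and of the central charge span a positive four-space $\Pi\subset\Lambda_\bR$. Let $\bL$ be the Leech lattice, so that $\Co=O(\bL)$.

\begin{Theorem}[\cite{Huy,GHV}]\label{thm:conway}
The group $\Aut_s(S,\sigma)$ maps isomorphically onto the finite group of isometries of $\Lambda$ fixing $\Pi$ pointwise. For a subgroup $G$, put $L_G=(\Lambda^G)^\perp$. Then $L_G(-1)$ embeds primitively in $\bL$, and the action of $G$ extends to $\bL$ by the identity on the orthogonal complement. Every subgroup of $\Co$ with invariant lattice of rank at least four arises in this way.
\end{Theorem}

We will use three consequences. First, $G$ has the same character on $\Lambda$ and on $\bL$. Second, an element of $\Co$ which fixes $\bL^G$ pointwise acts trivially on the discriminant group of $L_G$. It therefore extends to $\Lambda$ by the identity on $\Lambda^G$, and defines an element of $\Aut_s(S,\sigma)$. Third, call \emph{content} of a lattice the greatest common divisor of its inner products. The content is determined by the rank and the discriminant group, so $\Lambda^G$ and $\bL^G$ have the same content.

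The \emph{Frame shape} of $g$ is the symbol $\prod a^{k_a}$, where $\prod(x^a-1)^{k_a}$ is its characteristic polynomial. Thus $\tr(g)=k_1$ and $\rk\Lambda^g=\sum k_a$. There are 42 conjugacy classes in $\Co$ with invariant lattice of rank at least four, and they are distinguished by their Frame shapes, which are listed in \cite{CHVZ}. Inspection of the list shows that 31 of them have $k_1\neq0$, and that all of these have $\lambda=1$. One more, $2^{-4}4^8$, has $k_1=0$ and $\lambda=1$. The remaining ten are the following.
\begin{equation}\label{eq:ten}
\begin{array}{c|ccccc}
\text{shape}&2^{12}&3^8&2^44^4&2^44^{-4}8^4&4^6\\
\lambda&2&3&2&2&4\\ \hline
\text{shape}&4^28^2&2^36^3&2^210^2&2^14^16^112^1&6^4\\
\lambda&4&2&2&2&6
\end{array}
\end{equation}

\section{The obstruction problem and two vanishing theorems}

We now state the problem, and prove two sufficient conditions for an action to exist. Both apply to arbitrary finite subgroups of $\Aut\Db(S)$.

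\begin{Problem}\label{problem}
Given $G\subset\Aut_s(S,\sigma)$, decide from its representation on $\Lambda$ whether $G$ acts on $\Db(S)$, and find the order of $\omega_G$.
\end{Problem}

\subsection{Traces}\label{sec:traces}

For a kernel $K$, put $\Tr(K)=H^*(S,\mathrm L\Delta^*K)$. By Riemann--Roch, the Euler characteristic of $\Tr(K)$ is the trace of $K$ on $\Lambda$. By base change,
\[
\Tr(K_1\cdots K_m)=H^*\Bigl(S^m,\ \bigotimes_{i\in\bZ/m}p_{i,i+1}^*K_i\Bigr).
\]
Permuting the factors gives isomorphisms $\tau_{K,L}\colon\Tr(KL)\to\Tr(LK)$, natural in $K$ and $L$, with $\tau_{1,K}$ the identity. The automorphism $t=\tau_{K^{m-1},K}$ of $\Tr(K^m)$ is induced by the cyclic shift of $S^m$, so $t^m=\mathrm{id}$. This is the cyclic structure used for secondary traces in \cite{BZN}.

\begin{Theorem}\label{thm:trace}
If $g\in\Aut\Db(S)$ has finite order and $\tr(g)\neq0$, then $\omega_{\langle g\rangle}=0$.
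\end{Theorem}

\begin{proof}
Take $K$, $\eta$ and $\epsilon$ as in \eqref{eq:epsilon}, and consider $t$ on $\Tr(K^{n+1})$. Naturality of $\tau$ with respect to $\eta$ gives
\[
\Tr(\eta K)=\Tr(K\eta)\circ t=\epsilon\cdot\Tr(\eta K)\circ t .
\]
Hence $t$ is multiplication by $\epsilon^{-1}$. The space $\Tr(K^{n+1})\cong\Tr(K)$ is non-zero, because its Euler characteristic is $\tr(g)$. So $t^{n+1}=\mathrm{id}$ gives $\epsilon^{n+1}=1$. Since $\epsilon^n=1$, we get $\epsilon=1$.
\end{proof}

\subsection{Invariant vectors}

Here we use Blanc's topological K-theory \cite{Blanc} (see also \cite[\S5]{Pe1}). It is a lax monoidal functor $K^{\mathrm{top}}$ from $\bC$-linear dg categories to $KU$-modules, receiving a natural map from algebraic K-theory. Its value on $\Perf(S)$ is the topological K-theory of $S$. The homotopy groups of the latter are $\Lambda$ in even degrees and $0$ in odd degrees, and autoequivalences act on them in the usual way.

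\begin{Theorem}\label{thm:content}
Let $G\subset\Aut\Db(S)$ be finite, and let $x,y\in\Lambda^G$. Then $(x,y)\,\omega_G=0$. In other words, the content of $\Lambda^G$ kills $\omega_G$.
\end{Theorem}

\begin{proof}
The classifying space of the categorical group of kernels with class in $G$ fits in a fibration
\[
F=K(\bC^\times,2)\longrightarrow\mathcal B\longrightarrow BG ,
\]
where $\bC^\times$ is discrete. The fundamental class $\iota\in H^2(F,\bC^\times)$ transgresses to $\pm\omega_G$. By \cite{Toen}, the space of dg autoequivalences of $\Perf(S)$ is the groupoid of invertible kernels. So $\mathcal B$ carries a local system of dg categories with fibre $\Perf(S)$.

Apply $\Omega^\infty K^{\mathrm{top}}$ to this local system, and take the connected component $X$ corresponding to the invariant class $x$. We get a fibration over $\mathcal B$ whose fibre $X$ is simply connected, with $\pi_2X=\Lambda$. Let $o\in H^3(\mathcal B,\Lambda)$ be the first obstruction to a section.

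We claim that $o|_F=\pm\beta(\iota)\,x$. The looping map
\[
H^3(F,\Lambda)=\Ext(\bC^\times,\Lambda)\longrightarrow H^2(B\bC^\times,\Lambda)
\]
is injective. It takes $o|_F$, up to sign, to the class of the orbit map $B\bC^\times\to X\to K(\Lambda,2)$. Now $B\bC^\times$ acts on $\Perf(S)=\Perf(\bC)\otimes\Perf(S)$ through the first factor. By lax monoidality, the orbit map is the product $\ell\cdot x$, where $\ell$ is the tautological flat line bundle on $B\bC^\times$. Its class is $c_1(\ell)\,x$, and $c_1(\ell)$ is the looping of $\pm\beta(\iota)$. This proves the claim.

It follows that $\beta(\iota)\,x$ survives in the Serre spectral sequence with coefficients in $\Lambda$. On the other hand, it transgresses to $\pm\beta(\omega_G)\,x\in E_4^{4,0}$. Since $H^1(F,\Lambda)=0$ and $H^2(F,\Lambda)=\Hom(\bC^\times,\Lambda)=0$, we have $E_4^{4,0}=H^4(G,\Lambda)$. Therefore $\beta(\omega_G)\,x=0$ in $H^4(G,\Lambda)$. To conclude, apply the equivariant map $(-,y)\colon\Lambda\to\bZ$.
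\end{proof}

\section{Equivariant categories and a non-vanishing theorem}

In this section we assume that $G\subset\Aut_s(S,\sigma)$ acts, and we derive a numerical constraint by computing the Euler characteristic of the equivariant category in two ways. We write $\cC=\Db(S)_G$, and $p\colon\cC\to\Db(S)$ for the forgetful functor.

\subsection{The orbifold Euler number}

The centralizer of $g$ acts on $\Tr(K_g)$, an element $h$ acting as
\[
\Tr(K_g)\cong\Tr(K_{gh^{-1}}K_h)\xrightarrow{\ \tau\ }\Tr(K_hK_{gh^{-1}})\cong\Tr(K_g).
\]
Let $\chi(g,h)$ be the supertrace of this map. By \cite[Theorem 16]{Nor}, the Hochschild homology $\HH_*(\cC)$ is the sum, over conjugacy classes, of the centralizer invariants in $\Tr(K_g)$. Hence
\begin{equation}\label{eq:orbifold}
\chi(\HH_*(\cC))=\frac1{|G|}\sum_{gh=hg}\chi(g,h).
\end{equation}
The next lemma is a case of the modular invariance of secondary traces \cite{BZN}. We include a direct proof.

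\begin{Lemma}\label{lem:secondary}
If $\langle g,h\rangle$ is cyclic with generator $k$, then $\chi(g,h)=\tr(k)$.
\end{Lemma}

\begin{proof}
Write $g=k^a$ and $h=k^b$ with $a,b\geq1$, and put $K=K_k$, $d=\gcd(a,b)$ and $m=a/d$. The action identifies $K_g$ with $K^a$, and $h$ acts on $\Tr(K^a)$ as $t^b$. This generates the group of cyclic shifts of $\Tr((K^d)^m)$.

Apply the holomorphic Lefschetz formula on $S^m$. The fixed locus is the diagonal, on which the complex restricts to $V^{\otimes m}$, with $V=\mathrm L\Delta^*K^d$. The trace of a cyclic permutation on $V^{\otimes m}$ is the Adams operation $\psi^mV$. If $x_1,x_2$ are the Chern roots of $S$, the supertrace is therefore
\[
\int_S\ch(\psi^mV)\prod_{i=1}^2\frac{x_i}{1-e^{-mx_i}}=\int_S\ch(V)\,\mathrm{td}(S)=\tr(k^d).
\]
Finally, $d$ is prime to the order of $k$, and the character of $\Lambda$ is rational. So $\tr(k^d)=\tr(k)$.
\end{proof}

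\subsection{The case of an isotropic vector}

Fix a phase $\phi$. Let $\cA\subset\cC$ be the abelian category of those $F$ for which $pF$ is zero or $\sigma$-semistable of phase $\phi$. The \emph{mass} of $F$ is $|Z(pF)|$, where $Z$ is the central charge. We need the following results of Beckmann and Oberdieck \cite[\S\S2--5]{BO1}.
\begin{itemize}
\item[(a)] The category $\cC$ is indecomposable, with Serre functor $[2]$. One has $\Ext^i_\cC(F,F')=\Ext^i(pF,pF')^G$, and Serre duality is induced by the trace on $S$.
\item[(b)] The objects of $\cA$ with given underlying Mukai vector form an algebraic stack of finite type. Those with given numerical class in $\cC$ have a proper good moduli space.
\item[(c)] Let $(F_y)$ be a possibly twisted family of objects of $\cA$ over a smooth connected projective surface $Y$. If $\Hom(F_y,F_y)=\bC$, and $\Ext^*(F_y,F_{y'})=0$ for $y\neq y'$, then the family defines an equivalence $\Db(Y,\alpha)\simeq\cC$, for the corresponding Brauer class $\alpha$.
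\end{itemize}
Item (c) is the equivariant form of Bridgeland's criterion. In \cite{BO1} the surface $Y$ comes from a two-dimensional component of the fixed locus in a moduli space, whose existence is a hypothesis. Here we construct $Y$ from a lattice condition.

\begin{Proposition}\label{prop:surface}
If $N^G$ contains a non-zero isotropic vector, then $\cC\simeq\Db(Y,\alpha)$, where $Y$ is a K3 or an abelian surface.
\end{Proposition}

\begin{proof}
Let $v\in N^G$ be primitive and isotropic. The group $G$ fixes every stability condition near $\sigma$ with invariant central charge. Replacing $\sigma$ by a very general one of these, we may assume that $Z(u)\in\bR\,Z(v)$ only for $u\in\bQ v\oplus(L_G)_\bQ$. Choose $\phi$ with $Z(v)\in\bR_{>0}e^{i\pi\phi}$. The lattice $L_G$ is negative definite, and stable objects have square at least $-2$. So a $\sigma$-stable object of phase $\phi$ is spherical, or has Mukai vector in $\bZ v$.

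\smallskip
\noindent\emph{Step 1: $\cA$ has a simple object $F$ with $\chi(F,F)=0$.}
For generic $\sigma'$ near $\sigma$, the moduli space $M_{\sigma'}(v)$ is a K3 surface, and its points are $\sigma$-semistable. By \cite{BM}, $\sigma$ defines a non-zero nef class on this surface, which has degree zero on every curve of S-equivalent objects. Thus there are uncountably many S-equivalence classes. There are only countably many spherical objects, so there are uncountably many $\sigma$-stable objects $E$ of phase $\phi$ with Mukai vector in $\bZ v$.

The induced object $qE$, with $pqE=\bigoplus_g gE$, is semisimple in $\cA$ by averaging over $G$. If $F$ is a simple summand, then $pF$ is a sum of translates of $E$, so
\[
\chi(qE,F)=\chi(E,pF)=0 .
\]
By (a), non-isomorphic simple objects have $\chi\leq0$. It follows that $\chi(F,F)\geq0$. As $E$ varies we obtain uncountably many such $F$, and by (b) only countably many of them are rigid. Choose one with $\Ext^1(F,F)\neq0$. This space has even dimension, as the Serre pairing on it is alternating. So $\chi(F,F)=2-\dim\Ext^1(F,F)$ must be $0$.

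\smallskip
\noindent\emph{Step 2: a proper moduli space.}
Let $w$ be the numerical class of $F$, and let $\Sigma$ be the set of classes of non-zero objects of $\cA$ with mass at most that of $F$. It is finite by (b) and the support property. Choose $A\in\cC$ such that $\theta=\chi(A,-)$ vanishes on $w$ and on no element of $\Sigma\setminus\bQ w$.

Call an object of $\cA$ \emph{$\theta$-semistable} if $\theta$ vanishes on it and is non-negative on its subobjects. The simple object $F$ is $\theta$-semistable. Let $w_0$ be the class of a non-zero $\theta$-semistable object of least mass. Then $w_0\in\bQ w$, so $\chi(w_0,w_0)=0$. By minimality, every $\theta$-semistable object of class $w_0$ is $\theta$-stable.

On the stack of objects of $\cA$ of class $w_0$, $\theta$-semistability is the Hilbert--Mumford condition for the determinant of $\mathrm{RHom}(A,-)$, or for its inverse. For a line bundle on a finite type stack with affine diagonal and a good moduli space, the semistable locus has a good moduli space which is projective over the original one \cite[Theorem 5.6.1]{HL}. By (b), the $\theta$-stable objects of class $w_0$ therefore form a $\mathbb G_m$-gerbe over a non-empty proper algebraic space. Let $Y$ be a connected component of this space, and $(F_y)$ the twisted universal family.

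\smallskip
\noindent\emph{Step 3: the equivalence.}
The obstructions to deforming $F_y$ are those of $pF_y$, and they lie in $\Ext^2(pF_y,pF_y)^G$. By (a), the trace maps this line isomorphically to $H^2(S,\cO_S)$. The trace of an obstruction is the obstruction to deforming the determinant, which is zero. Hence $Y$ is smooth, of dimension $2-\chi(w_0,w_0)=2$. A smooth proper algebraic space of dimension two is projective.

For $y\neq y'$, stability and duality give $\Hom(F_y,F_{y'})=\Ext^2(F_y,F_{y'})=0$. Then $\Ext^1(F_y,F_{y'})=0$ as well, because $\chi(w_0,w_0)=0$. By (c) we get $\Db(Y,\alpha)\simeq\cC$. Comparing Serre functors, the identity of the category of twisted sheaves is isomorphic to the tensor product with the canonical bundle of $Y$. Such an isomorphism is a nowhere vanishing $2$-form, so $Y$ is a K3 or an abelian surface.
\end{proof}

\subsection{How to get an isotropic vector}

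The lattice $N^G$ may well be anisotropic. We enlarge it by deforming $S$ together with $G$ and $\sigma$. Two results on families are needed.

The first is the semiregularity theorem, in the form of \cite[Theorem 4.1]{Pe2}, which is based on \cite{Pri}. A semiregular perfect complex without negative self-extensions, on a fibre of a smooth proper family, extends over an \'etale neighbourhood of that fibre if its topological class is monodromy invariant.

The second is the theory of stability conditions over a base $B$, developed in \cite{BLMNPS}. Such a stability condition restricts to one on each fibre, stability is open in families, and the support property holds on all fibres for a single quadratic form $Q$. It deforms uniquely along any path of central charges whose kernels remain negative definite for $Q$ \cite[Theorem 22.2]{BLMNPS}. The large volume stability conditions on a polarized family of surfaces form a stability condition over $B$ \cite[Theorem 24.1]{BLMNPS}.

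\begin{Proposition}\label{prop:deform}
Let $G\subset\Aut_s(S,\sigma)$ satisfy $\omega_G=0$. Then there are a K3 surface $S'$ of Picard number $20$ and a group $G'\subset\Aut_s(S',\sigma')$ with $\omega_{G'}=0$, such that an isometry of Mukai lattices carries $G$ to $G'$.
\end{Proposition}

\begin{proof}
Take a smooth projective family $(S_b)_{b\in B}$ with $S_0=S$, over a smooth connected variety, such that all line bundles on $S$ extend and the period map to the period domain of $T$ is a local isomorphism. Fibres of Picard number $20$ are dense, so we may freely replace $B$ by a connected \'etale neighbourhood of $0$.

\smallskip
\noindent\emph{The kernels.}
The object $\cO_\Delta$ is semiregular. Indeed, its semiregularity map on $\Ext^2(\cO_\Delta,\cO_\Delta)=\HH^2(S)$ is the action on $\ch(\cO_\Delta)$ through the first factor. This is injective, since $\HH^2(S)$ acts injectively on the class of the symplectic form. Each $K_g$ is the image of $\cO_\Delta$ under an autoequivalence of $\Db(S\times S)$, so it is semiregular too. Its class is monodromy invariant, because $g$ is trivial on $T$ and the monodromy is trivial on $N$. Hence the kernels $K_g$ extend over $B$.

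Since $\Ext^1(K_g,K_g)=\HH^1(S)=0$, the isomorphisms $K_gK_h\to K_{gh}$ extend as well. The resulting cocycle varies continuously with $b$, so its class in the finite group $H^3(G,\bC^\times)$ is constant. Thus $G$ acts on every $\Db(S_b)$. The representation on $\Lambda$ is unchanged, and it is trivial on the period.

\smallskip
\noindent\emph{The stability condition.}
Remove from $B$ the points whose period is orthogonal to some $\delta\in T^\vee$ with $-2\leq\delta^2<0$. They form a finite union of divisors, which does not contain $0$. Let now $u$ be an algebraic class on a remaining fibre, with $u^2\geq-2$, and write $u=u_N+u_T$ with $u_N\in N^\vee$ and $u_T\in T^\vee$. Either $u\in N$, or $u_T^2<-2$ and so $u_N^2>0$.

Choose a path in $\Stab^\dagger(S)$ from a large volume stability condition to $\sigma$. Denote its central charges by $Z_s$, for $0\leq s\leq1$, and regard them as functions of $u_N$. By \cite[\S8]{Bri} and compactness, there is $C>0$ with $C|Z_s(\delta)|^2\geq2$ for all $s$ and all $\delta\in N$ of square $-2$. The form
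\[
Q_s(u_N)=u_N^2+C|Z_s(u_N)|^2
\]
is then negative definite on $\ker Z_s$, and non-negative on all the classes $u$ above. So every stability condition over $B$ with central charge $Z_s$ has the support property for $Q_s$. Consequently the path lifts, uniquely, from any such starting point and in either direction. Starting at large volume, we obtain a stability condition $\underline\sigma=(\sigma_b)$ over $B$, with $\sigma_0=\sigma$ and $\sigma_b\in\Stab^\dagger(S_b)$.

It remains to see that each $g\in G$ fixes $\sigma_b$ near $0$. The stability condition $g\underline\sigma$ has central charge $Z_1$, and its fibre at $0$ is $\sigma$. Lift the reversed path starting at $g\underline\sigma$, and call $\underline\tau$ its end point. Then $\tau_0$ is the large volume stability condition, so all skyscraper sheaves on $S$ are $\tau_0$-stable of phase $1$. By openness of stability and properness of the family, the same holds for $\tau_b$ after shrinking $B$. A stability condition with this property is determined by its central charge \cite[\S10]{Bri}. Hence $\tau_b$ is the large volume stability condition on $S_b$, and uniqueness of path lifting gives $g\sigma_b=\sigma_b$.

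Any fibre of Picard number $20$ now serves as $S'$.
\end{proof}

Putting together the three parts of this section, we obtain the required constraint.

\begin{Theorem}\label{thm:euler}
Let $G\subset\Aut_s(S,\sigma)$ have $\rk\Lambda^G\geq7$, and suppose that its abelian subgroups are cyclic. For commuting $g,h$, let $k_{g,h}$ generate $\langle g,h\rangle$. If $\omega_G=0$, then
\[
e(G)=\frac1{|G|}\sum_{gh=hg}\tr(k_{g,h})
\]
is equal to $0$ or $24$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:deform} we may assume that $S$ has Picard number $20$. Then $N^G$ is indefinite of rank at least $5$, so it is isotropic by Meyer's theorem, and Proposition \ref{prop:surface} applies. The equivalence there is given by a kernel, so it preserves Hochschild homology. A Brauer twist does not change Hochschild homology either \cite{CW}. Hence $\chi(\HH_*(\cC))$ is the Euler number of $Y$, which is $0$ or $24$. By \eqref{eq:orbifold} and Lemma \ref{lem:secondary}, it equals $e(G)$.
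\end{proof}

\section{Applications - Part I}

In this section we solve Problem \ref{problem} for cyclic groups. One Frame shape of order eight requires a detour through a non-cyclic group, which we treat first.

\subsection{Quaternion groups}\label{sec:quaternion}

Let $z\in\Aut_s(S,\sigma)$ have Frame shape $1^{-8}2^{16}$, so that $\rk\Lambda^z=8$. The pointwise stabilizer of $\bL^z$ in $\Co$ is an extraspecial group $E=2^{1+8}_+$ with centre $\langle z\rangle$ (see \cite[Chapter 10]{CS}). By Theorem \ref{thm:conway}, $E$ is the subgroup of $\Aut_s(S,\sigma)$ acting trivially on $\Lambda^z$. Its non-central elements are conjugate to their products with $z$. They therefore have trace $0$ on $(\Lambda^z)^\perp$, and trace $8$ on $\Lambda$. The group $E$ contains quaternion groups of order $8$, and all of them contain $z$.

\begin{Theorem}\label{thm:quaternion}
Let $Q\subset E$ be a quaternion group of order $8$. Then every cyclic subgroup of $Q$ acts on $\Db(S)$, but $Q$ does not.
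\end{Theorem}

\begin{proof}
All elements of $Q$ have non-zero trace, so the first claim follows from Theorem \ref{thm:trace}. Among the commuting pairs in $Q$, one generates the trivial group, $3$ generate $\langle z\rangle$, and $36$ generate a group of order $4$. Thus
\[
e(Q)=\tfrac18\,(24-3\cdot8+36\cdot8)=36 .
\]
Since $\rk\Lambda^Q=8$, Theorem \ref{thm:euler} gives $\omega_Q\neq0$.
\end{proof}

\begin{Lemma}\label{lem:eight}
If $g\in\Aut_s(S,\sigma)$ has Frame shape $2^44^{-4}8^4$, then $\omega_{\langle g\rangle}\neq0$.
\end{Lemma}

\begin{proof}
The characteristic polynomial is $(x^2-1)^4(x^4+1)^4$. So $z=g^4$ has shape $1^{-8}2^{16}$, the element $g$ normalizes $E$, and $k=g^2$ is an element of order $4$ of $E$. On $V=E/\langle z\rangle\cong\mathbb F_2^8$, squaring defines a quadratic form $q$, whose bilinear form $b$ is the commutator. Conjugation by $g$ is an isometry $s$ of $V$ with $s^2=1$. Let $W=\ker(1+s)$, so that $W^\perp=\mathrm{im}(1+s)$.

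If $f\in E$ has image in $W$, then $gfg^{-1}\in\{f,zf\}$, so $k$ commutes with $f$. Hence $k\in W^\perp$, and $k=(1+s)j$ for some $j\in V$. For every $e\in V$ we have $q((1+s)e)=b(e,se)$. In particular $b(j,k)=q(k)=1$.

We claim that $j$ can be chosen with $q(j)=1$. Otherwise $q$ vanishes on $j+W$, so that $q=b(j,-)$ on $W$. Then $W\subset W^\perp\subset W$, and $\dim W=4$. The symmetric form $c(e,e')=b(e,(1+s)e')$ is non-degenerate on $V/W$, and it satisfies
\[
c(e,e)=q((1+s)e)=c(j,e).
\]
So $j$ is a characteristic vector, and $c(j,j)\equiv\dim V/W\equiv0 \pmod 2$. This contradicts $c(j,j)=b(j,k)=1$.

Lift $j$ to $E$. Then $Q=\langle j,k\rangle$ is a quaternion group, $j^2=g^4$, and $j^{-1}gj$ is $g^{-1}$ or $g^3$. Accordingly, $H=\langle g,j\rangle$ is generalized quaternion or semidihedral of order $16$. By Theorem \ref{thm:quaternion}, it suffices to show that a class in $H^4(H,\bZ)$ which vanishes on $\langle g\rangle$ also vanishes on $Q$.

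In the first case $H^4(H,\bZ)=\bZ/16$, and both restrictions are surjections onto $\bZ/8$. So they have the same kernel.

In the second case $H^4(H,\bZ)=\bZ/8\oplus\bZ/2$ \cite{EP}. Restriction to $\langle g\rangle$ is surjective, as the second Chern class of a faithful two-dimensional representation shows. Its kernel thus has order $2$. Let $\xi\in H^1(H,\mathbb F_2)$ be the character with kernel $\langle g\rangle$. The integral Bockstein of $\xi^3$ vanishes on $\langle g\rangle$ and is non-zero on a non-central involution, so it generates the kernel. It vanishes on $Q$, because every class in $H^1(Q,\mathbb F_2)$ has cube zero.
\end{proof}

\subsection{Cyclic groups}

We are now in a position to prove the formula \eqref{eq:lambda}.

\begin{Theorem}\label{thm:cyclic}
Let $S$ be a complex projective K3 surface, $\sigma\in\Stab^\dagger(S)$ and $g\in\Aut_s(S,\sigma)$. Then
\begin{itemize}
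\item[\emph{(i)}] the class $\omega_{\langle g\rangle}$ has order $\lambda(g)$;
\item[\emph{(ii)}] the group $\langle g\rangle$ acts on $\Db(S)$ if and only if the Frame shape of $g$ is not one of the ten in \eqref{eq:ten}, and the action is then unique up to isomorphism.
\end{itemize}
\end{Theorem}

\begin{proof}
Point (ii) follows from (i) and Proposition \ref{prop:obstruction}, since $H^2(\langle g\rangle,\bC^\times)=0$. We prove (i).

The 31 shapes with non-zero trace are covered by Theorem \ref{thm:trace}. Suppose that $g$ has shape $2^{-4}4^8$. The square of an element of $\Co$ of shape $1^42^{-2}4^{-2}8^4$ has shape $2^{-4}4^8$. Hence $g=h^2$ for such an element $h\in\Co$. Both $\bL^h$ and $\bL^g$ have rank $4$, so they are equal, and $h$ defines an element of $\Aut_s(S,\sigma)$ with square $g$. As $\tr(h)=4$, the group $\langle h\rangle$ acts, and so does $\langle g\rangle$.

Next, four of the shapes in \eqref{eq:ten} have non-zero obstruction. For $2^44^{-4}8^4$ this is Lemma \ref{lem:eight}. For $2^{12}$, $3^8$ and $2^44^4$ the invariant lattices have ranks $12$, $8$ and $8$, and $e(\langle g\rangle)$ equals, respectively,
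\[
\tfrac12\cdot24=12,\qquad \tfrac13\cdot24=8,\qquad \tfrac14\,(24+3\cdot8)=12 .
\]
So Theorem \ref{thm:euler} applies to them.

Finally, let $g$ have any shape in \eqref{eq:ten}, and let $r$ be the order of $\omega_{\langle g\rangle}$. In each case $\lambda=\lambda(g)$ is the least $a$ with $k_a\neq0$. Thus $\tr(g^\lambda)=\lambda k_\lambda\neq0$, and $r\mid\lambda$ by Theorem \ref{thm:trace}. To get $r=\lambda$, we need $\langle g^{\lambda/p}\rangle$ not to act, for each prime $p\mid\lambda$. This has just been shown for the first four shapes. For the other six it follows by taking powers:
\[
\begin{gathered}
(4^6)^2=(2^36^3)^3=(2^210^2)^5=(6^4)^3=2^{12},\\
(4^28^2)^2=(2^14^16^112^1)^3=2^44^4,\qquad (6^4)^2=3^8 .
\end{gathered}
\]
\end{proof}

\section{Applications - Part II}

We close with two consequences of Theorem \ref{thm:content} for arbitrary finite groups.

\subsection{The odd part of the obstruction}

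We use Conway's description of $\bL/2\bL$ \cite[Chapter 10]{CS}, which also underlies the classification in \cite{GHV}. Consider a non-zero class on which the quadratic form $x^2/2$ is even. Its shortest representatives are either a pair $\pm u$ of norm $4$, or a frame of $48$ vectors of norm $8$. The stabilizer of a frame is $2^{12}{:}M_{24}$, where $M_{24}$ permutes the coordinates.

\begin{Lemma}\label{lem:detect}
Let $A$ be a finite abelian $p$-group of rank at most two, or an elementary abelian $2$-group. A class in $H^4(A,\bZ)$ which vanishes on all cyclic subgroups is zero.
\end{Lemma}

\begin{proof}
For $A=\bZ/m\times\bZ/n$ with $n\mid m$, the class is $ax^2+bxy+cy^2$, where $x,y$ are the Chern classes of the basic characters, $a\in\bZ/m$ and $b,c\in\bZ/n$. The two factors give $a=c=0$. The subgroup generated by $(1,1)$ then gives $bm/n=0$ in $\bZ/m$, so $b=0$.

In the elementary abelian case, reduction modulo $2$ identifies $H^4(A,\bZ)$ with the image of $\mathrm{Sq}^1$. This is spanned by the polynomials $x_i^4$, $x_i^2x_j^2$ and $x_ix_jx_k(x_i+x_j+x_k)$, which are linearly independent as functions on $A$.
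\end{proof}

\begin{Theorem}\label{thm:odd}
Let $G\subset\Aut_s(S,\sigma)$. The odd part of the order of $\omega_G$ is $3$ if $G$ contains an element of Frame shape $3^8$, and is $1$ otherwise.
\end{Theorem}

\begin{proof}
An element of shape $3^8$ forces the order to be divisible by $3$, by Theorem \ref{thm:cyclic}. For the upper bounds we may restrict to a Sylow $p$-subgroup $P$, with $p$ odd. Since $\rk\bL^P\geq4$, the quadratic form has a non-trivial zero on $\bL^P/2\bL^P$, and $P$ fixes this class of $\bL/2\bL$.

If the class is represented by $\pm u$ of norm $4$, then $P$ fixes $u$, having odd order. The content of $\Lambda^P$ is then prime to $p$, and $\omega_P=0$ by Theorem \ref{thm:content}.

Otherwise $P$ is conjugate to a subgroup of $M_{24}$. If $p\geq5$, then $P$ has order at most $p$ and fixes one of the $24$ points, so Theorem \ref{thm:trace} applies.

Let $p=3$. The non-trivial elements of $P$ have shape $1^63^6$ or $3^8$. If the second shape does not occur, $P$ has $6+18/|P|$ orbits, so $|P|\leq9$. Then $\omega_P=0$ by Theorem \ref{thm:trace} and Lemma \ref{lem:detect}. In general $P$ has an orbit of size at most $3$, because $9\nmid24$. The stabilizer of a point in this orbit contains no element of shape $3^8$, so its obstruction vanishes. The transfer gives $3\,\omega_P=0$.
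\end{proof}

Together with Theorem \ref{thm:cyclic}, Lemma \ref{lem:detect} and Proposition \ref{prop:obstruction}, this yields a complete answer for a class of groups which includes all those of odd order.

\begin{Corollary}\label{cor:sylow}
Let $G\subset\Aut_s(S,\sigma)$ have Sylow $2$-subgroups which are elementary abelian, or abelian of rank at most two. Then
\begin{itemize}
\item[\emph{(i)}] $G$ acts on $\Db(S)$ if and only if none of its elements has a Frame shape in \eqref{eq:ten};
\item[\emph{(ii)}] in that case, the isomorphism classes of actions form a torsor under $H^2(G,\bC^\times)$.
\end{itemize}
\end{Corollary}

\subsection{Automorphisms of moduli spaces}

Let $M=M_{\sigma'}(v)$ be a smooth projective moduli space of stable objects on $S$, with $\sigma'\in\Stab^\dagger(S)$ and $\dim M\geq4$. Let $G$ be a finite group of symplectic automorphisms of $M$. By \cite[Proposition 1.4]{BO1}, some finite extension of $G$ acts on $\Db(S)$ by elements of $\Aut_s(S,\sigma)$, for a suitable $\sigma$, and induces the given action on $M$. It is shown there that the extension can be dropped when $G$ is cyclic. We can now drop it in general.

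\begin{Theorem}\label{thm:moduli}
The action of $G$ on $M$ is induced by an action of $G$ itself on $\Db(S)$.
\end{Theorem}

\begin{proof}
The image of the extension in $\Aut_s(S,\sigma)$ fixes $v$, so it acts faithfully on $v^\perp=H^2(M,\bZ)$. It is therefore isomorphic to $G$, and $L_G$ is the coinvariant lattice of $G$ in $H^2(M,\bZ)$. Fu, Wang and Zheng \cite[Theorem 1.2]{FWZ}, proving a conjecture of Mongardi, show that the discriminant group of such a lattice needs fewer than $24-\rk L_G$ generators. This means that $\Lambda^G$ has content $1$. By Theorem \ref{thm:content}, $\omega_G=0$.
\end{proof}

\begin{Remark}\label{rem:open}
What is left of Problem \ref{problem} concerns non-cyclic $2$-groups whose invariant lattice has even content. Theorem \ref{thm:quaternion} shows that Frame shapes alone cannot settle this case. Johnson-Freyd and Treumann \cite{JFT} proved that $H^4(\Co,\bZ)$ is cyclic of order $24$, generated by the fractional Pontryagin class of $\bL$. We do not know whether $\omega_G$ vanishes exactly when this generator vanishes on $G$.
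\end{Remark}

\begin{thebibliography}{99}

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, Stability conditions in families, \emph{Publ. Math. IH\'ES} 133 (2021).

\bibitem{BM} A.~Bayer and E.~Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{BO1} T.~Beckmann and G.~Oberdieck, Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces, arXiv:2006.13899.

\bibitem{BO2} T.~Beckmann and G.~Oberdieck, On equivariant derived categories, arXiv:2006.13626.

\bibitem{BZN} D.~Ben-Zvi and D.~Nadler, Secondary traces, arXiv:1305.7177.

\bibitem{Blanc} A.~Blanc, Topological K-theory of complex noncommutative spaces, \emph{Compos. Math.} 152 (2016).

\bibitem{Bri} T.~Bridgeland, Stability conditions on K3 surfaces, \emph{Duke Math. J.} 141 (2008).

\bibitem{CHVZ} M.~C.~N. Cheng, S.~M. Harrison, R.~Volpato and M.~Zimet, K3 string theory, lattices and moonshine, arXiv:1612.04404.

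\bibitem{CMMV} A.~S. Cigoli, S.~Mantovani, G.~Metere and E.~M. Vitale, Fibred categorical theory of obstruction and classification of morphisms, arXiv preprint (2021).

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.

\bibitem{CW} G.~Corti\~nas and C.~Weibel, Homology of Azumaya algebras, \emph{Proc. Amer. Math. Soc.} 121 (1994).

\bibitem{EP} L.~Evens and S.~Priddy, The cohomology of the semi-dihedral group, \emph{Contemp. Math.} 37 (1985).

\bibitem{FWZ} J.~Fu, S.~Wang and Z.~Zheng, A proof of Mongardi's conjecture on finite symplectic group actions on hyperk\"ahler manifolds of $K3^{[n]}$ type, arXiv:2610.11109.

\bibitem{GHV} M.~R. Gaberdiel, S.~Hohenegger and R.~Volpato, Symmetries of K3 sigma models, arXiv:1106.4315.

\bibitem{GV} M.~R. Gaberdiel and R.~Volpato, Mathieu moonshine and orbifold K3s, arXiv:1206.5143.

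\bibitem{HL} D.~Halpern-Leistner, On the structure of instability in moduli theory, arXiv:1411.0627.

\bibitem{Huy} D.~Huybrechts, On derived categories of K3 surfaces, symplectic automorphisms and the Conway group, arXiv:1309.6528.

\bibitem{JFT} T.~Johnson-Freyd and D.~Treumann, $\mathrm H^4(\mathrm{Co}_0;\mathbf Z)=\mathbf Z/24$, \emph{Int. Math. Res. Not.} (2020).

\bibitem{Nor} V.~Nordstrom, Finite group actions on dg categories and Hochschild homology, arXiv:2406.13866.

\bibitem{Pe1} A.~Perry, The integral Hodge conjecture for two-dimensional Calabi--Yau categories, \emph{Compos. Math.} 158 (2022).

\bibitem{Pe2} A.~Perry, The semiregularity theorem for equivariant noncommutative varieties, arXiv:2604.00511.

\bibitem{PV} D.~Persson and R.~Volpato, Fricke S-duality in CHL models, arXiv:1504.07260.

\bibitem{Pri} J.~P. Pridham, Semiregularity as a consequence of Goodwillie's theorem, \emph{Forum Math. Sigma} 12 (2024).

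\bibitem{Sinh} H.~X. Sinh, \emph{Gr-cat\'egories}, thesis, Universit\'e Paris VII, 1975.

\bibitem{Toen} B.~To\"en, The homotopy theory of dg-categories and derived Morita theory, \emph{Invent. Math.} 167 (2007).

\end{thebibliography}

\end{document}
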